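\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bL}{{\boldsymbol{\mathcal{L}}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Supp}{Supp}

\title{Wei duality for the sum-rank metric via nearest support spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
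The generalized sum-rank weights of a linear code determine those of its dual. This is the Wei duality theorem of Mart{\'i}nez-Pe\~{n}as, which contains the corresponding theorems for the Hamming and rank metrics. In this work, it is proven from the definitions by one extremal choice: among the support spaces of two consecutive dimensions, take one nearest to the code in the subspace distance. This space realizes a generalized weight of the code, or else its dual realizes one of the dual code. No monotonicity theorem, dimension profile or disjointness argument is needed. The proof holds over arbitrary fields, with a different subfield allowed in each block. Strict monotonicity and the duality of maximum sum-rank distance (MSRD) codes are obtained as consequences. In an appendix, the six characterizations of sum-rank support spaces are also given a short self-contained proof.

\textbf{Keywords:} Generalized sum-rank weights, MSRD codes, subspace distance, sum-rank metric, sum-rank support, Wei duality.

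\textbf{MSC:} 94B05; 15A03.
\end{abstract}

\section{Introduction} \label{sec intro}

Wei \cite{wei} discovered that the generalized Hamming weights $d_r$ of a linear code of length $n$ and dimension $k$ and the weights $d_s^\perp$ of its dual are complementary, in the sense that
\begin{equation}
d_1, d_2, \ldots, d_k, \quad n+1-d_1^\perp, n+1-d_2^\perp, \ldots, n+1-d_{n-k}^\perp
\label{eq list}
\end{equation}
is a permutation of $1,2,\ldots,n$. Ducoat \cite{ducoat} obtained the same statement for the rank metric.

Both metrics are instances of the \textit{sum-rank metric} \cite{multishot}, whose theory of supports is due to Mart{\'i}nez-Pe\~{n}as \cite{supports}. The central duality result of that work, which we take as its main theorem, is the extension of Wei's theorem to this metric \cite[Th. 2]{supports}. It is the source of the facts that duals of maximum sum-rank distance (MSRD) codes are MSRD and that degenerateness is detected by the dual distance. Its proof follows \cite[App. B]{similarities}. It uses a dimension formula for shortened codes, a translation between weights and dimension profiles, and the strict monotonicity of the weights, which is in turn transferred from the Hamming metric \cite[Prop. 2, Lemmas 4 \& 5, Th. 3 \& 4]{supports}.

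Many other proofs of Wei-type theorems exist, and those we know follow mainly two routes. The first shows that the weights increase strictly, shows separately that $d_r + d_s^\perp = n+1$ is impossible, and then counts \cite{wei, britz, kim, similarities}. Its shortest version known to us is that of Britz et al.\ \cite{britz}. The second route is Forney's \cite{forney}. It introduces the dimension/length profile, relates the profiles of a code and its dual, and identifies the weights with the positions of their unit steps. Xu, Kan and Han \cite{xu} recast it in terms of Galois connections (see also \cite{zheng}). Frameworks that cover the sum-rank metric include theirs, sum-matroids \cite{panja} and test families \cite{test}.

In this work, we show directly that each $t = 1,2,\ldots,n$ occurs in (\ref{eq list}). Among the support spaces of dimension $t-1$ or $t$, choose one nearest to the code. If its dimension is $t$, then $t$ is a generalized weight. If it is $t-1$, taking duals leads back to the first case. Since (\ref{eq list}) has only $n$ entries, this finishes the proof. One comparison of distances thus replaces both halves of the first route. Neither the profiles of the second route nor any relation between the indices $r$ and $s$ is required.

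The tools are not new. The subspace distance and its invariance under duality are taken from K{\"o}tter and Kschischang \cite{kk}, and this invariance is a symmetric form of the dimension formula behind the earlier proofs (Remark \ref{rem forney}). The observation that covering $1,2,\ldots,n$ suffices is part of \cite[Th. 2.2]{xu}, where the covering itself is deduced from monotonicity and disjointness. Our contribution is the choice of a nearest support space, which we have not seen used for this purpose. All proofs below rely only on basic linear algebra.

The paper is arranged as follows. Section \ref{sec metric} recalls the sum-rank metric and its supports. Section \ref{sec spaces} describes support spaces (Subsection \ref{subsec generators}) and the subspace distance (Subsection \ref{subsec distance}). Section \ref{sec applications} proves Wei duality (Subsection \ref{subsec wei}) and deduces the duality of MSRD codes \cite[Th. 5]{supports} (Subsection \ref{subsec msrd}). Appendix \ref{app} proves the characterizations of support spaces \cite[Th. 1]{supports}, on which our proof of duality does not depend.

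\section{The sum-rank metric and its supports} \label{sec metric}

In this section, we fix the setting, which is that of \cite{supports}.

Let $\F$ be any field, let $K_1, K_2, \ldots, K_\ell$ be subfields with $m_i = \dim_{K_i}(\F) < \infty$, and let $n = n_1 + n_2 + \cdots + n_\ell$, where each $n_i$ is a positive integer. We split $\bc \in \F^n$ into blocks $\bc^{(i)} \in \F^{n_i}$, and we regard $K_i^{n_i} \subseteq \F^{n_i}$ as subsets of $\F^n$ by filling the other blocks with zeros. A linear code is an $\F$-linear subspace of $\F^n$. Duals refer to the standard bilinear form, and dimensions are over $\F$ unless another field is indicated.

Choose a basis $\alpha_1^{(i)}, \ldots, \alpha_{m_i}^{(i)}$ of $\F$ over $K_i$. A vector $\bx \in \F^u$ has a unique expansion $\bx = \sum_j \alpha_j^{(i)} \bx_j$ with $\bx_j \in K_i^u$. We write $M_i(\bx) \in K_i^{m_i \times u}$ for the matrix with rows $\bx_1, \ldots, \bx_{m_i}$, and $\Row(M_i(\bx))$ for its row space over $K_i$.

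\begin{definition}[\textbf{Sum-rank supports and weights \cite{multishot, supports}}]
A support is a list $\bL = (\cL_1, \ldots, \cL_\ell)$ of $K_i$-linear subspaces $\cL_i \subseteq K_i^{n_i}$, and its rank is $\Rk(\bL) = \sum_i \dim_{K_i}(\cL_i)$. Inclusions, sums and duals of supports are taken in each $K_i^{n_i}$ separately. For $\bc \in \F^n$, we set
$$ \Supp(\bc) = \big( \Row(M_1(\bc^{(1)})), \ldots, \Row(M_\ell(\bc^{(\ell)})) \big), \qquad {\rm wt}_{SR}(\bc) = \Rk(\Supp(\bc)). $$
The minimum sum-rank distance ${\rm d}_{SR}(\cC)$ of a non-zero linear code $\cC$ is the least weight of its non-zero codewords.
\end{definition}

The choice $n_1 = \cdots = n_\ell = 1$ gives the Hamming weight, and the choice $\ell = 1$ gives the rank weight.

\section{Sum-rank support spaces} \label{sec spaces}

In this section, we verify the two known facts used in our proof: the description of support spaces by generators (Subsection \ref{subsec generators}), and the invariance of the subspace distance under duality (Subsection \ref{subsec distance}).

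\subsection{Definition and generators} \label{subsec generators}

\begin{definition}[\textbf{Support spaces \cite{supports}}]
A support space is a set of the form
$$ \cV_\bL = \{ \bc \in \F^n \mid \Supp(\bc) \subseteq \bL \}, $$
where $\bL$ is a support.
\end{definition}

The next lemma is contained in \cite[Sec. 3]{supports}. See \cite{jurrius, rgmw} for the case $\ell = 1$.

\begin{lemma} \label{lemma span}
The set $\cV_\bL$ is the $\F$-linear span of $\cL_1 \cup \cdots \cup \cL_\ell$. Moreover,
$$ \dim(\cV_\bL) = \Rk(\bL) \quad \textrm{and} \quad \cV_\bL^\perp = \cV_{\bL^\perp}. $$
\end{lemma}
\begin{proof}
Each block $\bc^{(i)}$ is an $\F$-linear combination of the rows of $M_i(\bc^{(i)})$, so $\cV_\bL$ lies in the span. Conversely, if $\bx \in \cL_i$ and $\beta \in \F$, then the rows of $M_i(\beta \bx)$ are $K_i$-multiples of $\bx$. Hence $\beta \bx \in \cV_\bL$, and $\cV_\bL$ is closed under addition because each $M_i$ is additive.

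The rank of a matrix does not change under field extension, so bases of the spaces $\cL_i$ together form a basis of $\cV_\bL$. Finally, $\cV_\bL$ and $\cV_{\bL^\perp}$ have orthogonal generators, and their dimensions add up to $n$.
\end{proof}

In particular, by adding vectors to the spaces $\cL_i$ one at a time, a support space can be enlarged to a support space of any greater dimension up to $n$.

\subsection{The subspace distance} \label{subsec distance}

\begin{definition}[\textbf{Subspace distance \cite{kk}}]
For subspaces $\cU, \cV \subseteq \F^n$, we set
\begin{equation}
\Delta(\cU, \cV) = \dim(\cU + \cV) - \dim(\cU \cap \cV) = \dim(\cU) + \dim(\cV) - 2 \dim(\cU \cap \cV).
\label{eq distance}
\end{equation}
\end{definition}

Duality exchanges sums and intersections, and therefore
\begin{equation}
\Delta(\cU^\perp, \cV^\perp) = \big( n - \dim(\cU \cap \cV) \big) - \big( n - \dim(\cU + \cV) \big) = \Delta(\cU, \cV).
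\label{eq isometry}
\end{equation}

\section{Applications to duality} \label{sec applications}

In this section, we prove the duality theorems for generalized sum-rank weights (Subsection \ref{subsec wei}) and for MSRD codes (Subsection \ref{subsec msrd}).

\subsection{Generalized sum-rank weights} \label{subsec wei}

\begin{definition}[\textbf{Generalized sum-rank weights \cite{supports}}]
For a linear code $\cC \subseteq \F^n$ and $r = 1,2,\ldots,\dim(\cC)$, the $r$th generalized sum-rank weight of $\cC$ is
$$ {\rm d}_{SR,r}(\cC) = \min \{ \Rk(\bL) \mid \dim(\cC \cap \cV_\bL) \geq r \}. $$
\end{definition}

By Lemma \ref{lemma span}, this is the least dimension of a support space meeting $\cC$ in dimension at least $r$. We may now prove \cite[Th. 2]{supports}.

\begin{theorem}[\textbf{Wei duality}] \label{th wei}
Let $\cC \subseteq \F^n$ be a linear code of dimension $k$, and write $d_r = {\rm d}_{SR,r}(\cC)$ and $d_s^\perp = {\rm d}_{SR,s}(\cC^\perp)$. Then each of $1,2,\ldots,n$ occurs exactly once in the list (\ref{eq list}). Thus there is a disjoint union
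$$ \{ 1,2,\ldots,n \} = \{ d_r \mid 1 \leq r \leq k \} \cup \{ n+1-d_s^\perp \mid 1 \leq s \leq n-k \}, $$
and the generalized sum-rank weights of $\cC$ and $\cC^\perp$ determine each other.
\end{theorem}
\begin{proof}
Fix $t \in \{ 1,2,\ldots,n \}$. Among all support spaces of dimension $t-1$ or $t$, choose $\cV$ minimizing the non-negative integer $\Delta(\cC, \cV)$.

Assume first that $\dim(\cV) = t$, and let $r = \dim(\cC \cap \cV)$. No support space $\cW$ of dimension less than $t$ satisfies $\dim(\cC \cap \cW) \geq r$. Otherwise we could enlarge $\cW$ to dimension $t-1$, and (\ref{eq distance}) would give
$$ \Delta(\cC, \cW) \leq k + (t-1) - 2r < k + t - 2r = \Delta(\cC, \cV). $$
Hence $r \geq 1$ (take $\cW = \{ \mathbf{0} \}$) and $t = d_r$.

Assume now that $\dim(\cV) = t-1$. By Lemma \ref{lemma span} and (\ref{eq isometry}), $\cV^\perp$ is nearest to $\cC^\perp$ among all support spaces of dimension $n-t$ or $n+1-t$, and its dimension is the larger of the two. The first case, applied to $\cC^\perp$, gives $n+1-t = d_s^\perp$ for some $s$.

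So each of $1,2,\ldots,n$ occurs in (\ref{eq list}). As the list has $n$ entries, each occurs exactly once. The weights are non-decreasing by definition, so either sequence of weights is recovered from the other by complementing, reflecting and sorting.
\end{proof}

For $n_1 = \cdots = n_\ell = 1$ this is \cite[Th. 3]{wei}, and for $\ell = 1$ it is the duality theorem of \cite{ducoat}. Strict monotonicity, which is an input to the proof in \cite{supports}, is now a consequence.

\begin{corollary}[\textbf{Monotonicity and Singleton bound}] \label{cor monotonicity}
With notation as above, $1 \leq d_1 < d_2 < \cdots < d_k \leq n$. Hence $d_r \leq n-k+r$, for $r = 1,2,\ldots,k$.
\end{corollary}
\begin{proof}
The weights are non-decreasing, and by Theorem \ref{th wei} they are distinct elements of $\{ 1,2,\ldots,n \}$.
\end{proof}

\begin{remark} \label{rem forney}
Expanding (\ref{eq isometry}) by means of (\ref{eq distance}) gives
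$$ \dim(\cC^\perp \cap \cV^\perp) = n - k - \dim(\cV) + \dim(\cC \cap \cV), $$
the formula used in \cite{forney} and \cite[Prop. 2]{supports}. Likewise, the least distance from $\cC$ to a $t$-dimensional support space is $k + t - 2 {\rm K}_t$, where ${\rm K}_t = \max_{\Rk(\bL) = t} \dim(\cC \cap \cV_\bL)$ is Forney's profile. The advantage of $\Delta$ is that duality leaves it unchanged, so a single minimizer serves both $\cC$ and $\cC^\perp$.
\end{remark}

\begin{remark}
The proof uses only that the support spaces include $\{ \mathbf{0} \}$, are closed under duality, and can be enlarged one dimension at a time. It therefore applies verbatim to the test families of step $1$ from \cite{test}, where such properties are taken as axioms.
\end{remark}

\subsection{Maximum sum-rank distance codes} \label{subsec msrd}

In this subsection, we recover \cite[Th. 5]{supports}. As in that work, it is read off from Wei duality. We assume that $0 < k < n$, so that both minimum distances are defined. A $k$-dimensional linear code $\cC \subseteq \F^n$ is called MSRD if ${\rm d}_{SR}(\cC) = n-k+1$.

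\begin{theorem} \label{th msrd}
For a linear code $\cC \subseteq \F^n$ of dimension $0 < k < n$, either both $\cC$ and $\cC^\perp$ are MSRD, or neither is.
\end{theorem}
\begin{proof}
The space $\cC \cap \cV_\bL$ is non-zero exactly when $\bL$ contains the support of a non-zero codeword. Thus $d_1 = {\rm d}_{SR}(\cC)$, and similarly $d_1^\perp = {\rm d}_{SR}(\cC^\perp)$. By Corollary \ref{cor monotonicity}, $\cC$ is MSRD if, and only if, the numbers $d_r$ fill $\{ n-k+1, \ldots, n \}$. In the same way, $\cC^\perp$ is MSRD if, and only if, the numbers $n+1-d_s^\perp$ fill $\{ 1, \ldots, n-k \}$. These conditions are equivalent by Theorem \ref{th wei}.
\end{proof}

\footnotesize

\begin{thebibliography}{99}

\bibitem{britz}
T.~Britz, B.~Heiseldal, T.~Johnsen, D.~Mayhew, and K.~Shiromoto.
Generalizations of Wei's duality theorem. arXiv:0910.2099, 2009.

\bibitem{test}
A.~Di Giusto, E.~Gorla, and A.~Ravagnani.
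A distance-free approach to generalized weights. arXiv:2512.17542, 2025.

\bibitem{ducoat}
J.~Ducoat.
Generalized rank weights: a duality statement. arXiv:1306.3899, 2013.

\bibitem{forney}
G.~D. Forney, Jr.
Dimension/length profiles and trellis complexity of linear block codes.
\emph{IEEE Trans. Inform. Theory}, 40(6):1741--1752, 1994.

\bibitem{jurrius}
R.~Jurrius and R.~Pellikaan.
On defining generalized rank weights. arXiv:1506.02865, 2015.

\bibitem{kim}
D.~S. Kim, D.~C. Kim, and J.~Y. Hyun.
Simple proofs for duality of generalized minimum poset weights and weight distributions of (Near-)MDS poset codes. arXiv:1104.0988, 2011.

\bibitem{kk}
R.~K{\"o}tter and F.~R. Kschischang.
Coding for errors and erasures in random network coding.
\emph{IEEE Trans. Inform. Theory}, 54(8):3579--3591, 2008.

\bibitem{similarities}
U.~Mart{\'i}nez-Pe\~{n}as.
On the similarities between generalized rank and Hamming weights and their applications to network coding. arXiv:1506.04036, 2015.

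\bibitem{supports}
U.~Mart{\'i}nez-Pe\~{n}as.
Theory of supports for linear codes endowed with the sum-rank metric. arXiv:1808.02468, 2018.

\bibitem{rgmw}
U.~Mart{\'i}nez-Pe\~{n}as and R.~Matsumoto.
Relative generalized matrix weights of matrix codes for universal security on wire-tap networks.
\emph{IEEE Trans. Inform. Theory}, 64(4):2529--2549, 2018.

\bibitem{multishot}
R.~W. N{\'o}brega and B.~F. Uch{\^o}a-Filho.
Multishot codes for network coding using rank-metric codes.
In \emph{Proc. Third IEEE Int. Workshop on Wireless Network Coding}, 2010.

\bibitem{panja}
A.~Panja, R.~Pratihar, and T.~H. Randrianarisoa.
Some matroids related to sum-rank metric codes. arXiv:1912.09984, 2019.

\bibitem{wei}
V.~K. Wei.
Generalized Hamming weights for linear codes.
\emph{IEEE Trans. Inform. Theory}, 37(5):1412--1418, 1991.

\bibitem{xu}
Y.~Xu, H.~Kan, and G.~Han.
A Galois connection approach to Wei-type duality theorems. arXiv:2011.13599, 2020.

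\bibitem{zheng}
J.~Zheng, Y.~Xu, Y.~Chen, H.~Kan, and G.~Han.
Generalized rank weight and extended generalized poset weight defined for codes over rings: a Galois connection approach. arXiv:2607.02377, 2026.

\end{thebibliography}

\normalsize

\appendix

\section{Characterizations of support spaces} \label{app}

In this appendix, we show that Lemma \ref{lemma span} also yields \cite[Th. 1]{supports}. The proof given there imports two characterizations for the case $\ell = 1$ from \cite[Lemma 52 \& App. D]{rgmw}, and we need neither. The steps involving isometries are as in \cite{supports}, and the last step is the standard description of submodules over a matrix ring.

The ring $\cR = \prod_i K_i^{m_i \times m_i}$ acts on $\prod_i K_i^{m_i \times n_i}$ by left multiplication in each component. We transport this action to $\F^n$ through the additive bijection $\bc \mapsto (M_1(\bc^{(1)}), \ldots, M_\ell(\bc^{(\ell)}))$.

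\begin{theorem} \label{th charact}
For a subset $\cV \subseteq \F^n$, the following conditions are equivalent:
\begin{enumerate}
\item
$\cV$ is a support space.
\item
$\cV = \prod_i \{ \bx \in \F^{n_i} \mid \Row(M_i(\bx)) \subseteq \cL_i \}$, for some support $\bL$.
\item
$\cV$ is the row space over $\F$ of a matrix $A = {\rm diag}(A_1, \ldots, A_\ell)$, where $A_i \in K_i^{N_i \times n_i}$ and $0 \leq N_i \leq n_i$.
\item
$\cV$ is a subspace having a basis whose vectors have sum-rank weight $1$.
\item
$\cV$ is a subspace, and there is a weight-preserving linear bijection $\F^N \longrightarrow \cV$, where $\F^N$ carries the sum-rank weight of a partition $N = N_1 + \cdots + N_\ell$ with $0 \leq N_i \leq n_i$.
\item
$\cV$ is a left $\cR$-submodule of $\F^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item 2 restates Item 1. Item 1 implies Item 3 by Lemma \ref{lemma span}, taking a basis of $\cL_i$ as the rows of $A_i$.

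Assume Item 3, and discard rows until those of each $A_i$ are independent. Then $M_i(\bx^{(i)} A_i) = M_i(\bx^{(i)}) A_i$ has the same rank as $M_i(\bx^{(i)})$, so the map $\bx \mapsto \bx A$ gives Item 5. Item 5 gives Item 4 by taking the image of the standard basis.

Assume Item 4. Each basis vector $\bc$ lies in $\cV_{\Supp(\bc)}$, so by Lemma \ref{lemma span} it is a scalar multiple of a vector in some $K_i^{n_i}$. Let $\cL_i$ be the $K_i$-linear span of the vectors so obtained in the $i$th block. Then $\cV = \cV_\bL$ by Lemma \ref{lemma span}, which is Item 1.

Finally, matrices $C, D \in K_i^{m_i \times n_i}$ satisfy $\Row(D) \subseteq \Row(C)$ exactly when $D = XC$ for some $X \in K_i^{m_i \times m_i}$. In other words, $\cR \bc = \cV_{\Supp(\bc)}$ for all $\bc \in \F^n$. Hence every support space is a submodule. Conversely, a submodule $\cV$ equals
$$ \sum_{\bc \in \cV} \cR \bc = \sum_{\bc \in \cV} \cV_{\Supp(\bc)}, $$
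which by Lemma \ref{lemma span} is the support space of $\sum_{\bc \in \cV} \Supp(\bc)$. Thus Items 1 and 6 are equivalent.
\end{proof}

\end{document}
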